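\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,esint,enumerate}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rm}{\mathbb{R}^m}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\vr}{\varrho}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\data}{\textit{\texttt{data}}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{fact}[theo]{Fact}

\title[A direct proof of Wolff potential estimates for systems]{A direct proof of Wolff potential estimates for measure data systems with Orlicz growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the pointwise Wolff potential estimate of Chlebicka, Youn and Zatorska-Goldstein for measure data systems with Uhlenbeck structure, Orlicz growth and a continuous coefficient. The solution is cut off at a level chosen by the pigeonhole principle and compared with a bounded minimizer of the autonomous energy. The system is tested twice, and no blow-up argument is involved.
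\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

It has been known since Uhlenbeck's work~\cite{Uhl} that elliptic systems whose nonlinearity depends only on the length of the gradient share much of the regularity of scalar equations. Pointwise potential estimates are one instance of this. We consider them for very weak solutions $u:\Omega\to\Rm$ to
\begin{equation}\label{eq:main}
-\dv\left(a(x)\frac{g(|Du|)}{|Du|}Du\right)=\mu\quad\text{in }\Omega,
\end{equation}
where $\mu$ is a vector-valued measure, $a$ is positive and continuous, and $g$ is the derivative of a doubling $N$-function $G$. The relevant potential is
\[
\cW^\mu_G(x_0,r)=\int_0^r g^{-1}\left(\frac{|\mu|(B_t(x_0))}{t^{n-1}}\right)dt.
\]

For scalar equations of $p$-Laplace type, bounds by the Wolff potential are due to Kilpel\"ainen and Mal\'y~\cite{KiMa}; Orlicz versions are in~\cite{Maly,CGZ}. Kuusi and Mingione~\cite{KuMi} proved the upper bound for the $p$-Laplace system with $p>2-1/n$, and data in divergence form were treated in~\cite{CiSch}. The estimate for~\eqref{eq:main} with superquadratic $G$ is the main theorem of Chlebicka, Youn and Zatorska-Goldstein~\cite[Theorem~2.1]{CYZ}. The purpose of this paper is to prove it more simply.

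The vectorial difficulty lies in the comparison with a solution $v$ of the homogeneous system. A measure calls for bounded test functions, but truncating the vector $u-v$ produces a term without a sign. In~\cite{KuMi,CYZ} this is overcome by a measure data harmonic approximation theorem, on which~\cite{CKW} also relies. That theorem is proved by contradiction. One establishes gradient bounds below the natural growth, proves strong convergence of the gradients by a blow-up at Lebesgue points, and then shows that the limit has finite energy. In~\cite{CYZ} a separate perturbation argument deals with the coefficient~$a$.

We truncate \emph{before} choosing the comparison map. Suppose that, after scaling, $u$ has size one in $L^1$ and $\mu$ has small mass~$\delta$. A single test function shows that the local energy of $u$ on $\{|u|\le 1/\delta\}$ is bounded independently of~$\delta$. Hence some shell $\{k<|u|<2k\}$ with $1\ll k\ll 1/\delta$ carries little energy. Cutting $u$ off across this shell gives a map $w$ of bounded energy with $|w|\le k$. The minimizer $v$ of the autonomous energy with the boundary values of $w$ also satisfies $|v|\le k$. So $w-v$ needs no truncation, and the measure contributes only $2k\delta$ to the comparison. The coefficient is frozen in the same computation. This replaces all the steps listed above, and no reverse H\"older or absorption lemma is needed. We do not reprove the gradient approximation of~\cite[Theorem~4.1]{CYZ}, as the potential estimate does not require it. Apart from basic facts on Sobolev spaces, we quote only an interior estimate for the homogeneous system with constant coefficient, which the earlier proofs need as well.

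Several ingredients are borrowed. The normalized notion of an almost harmonic map and the summation on concentric balls are as in~\cite{KuMi,CYZ}. Those papers, like~\cite{DHM}, exploit the good sign of radial truncations of $u$ itself. They also use energy estimates with the weight $(1+|u|)^{-1-\gamma}$, in the tradition of~\cite{BG}; Lemma~\ref{lem:energy} is a variant in which the weight starts to decay only at height~$1/\delta$. Selecting a shell of small energy is De Giorgi's averaging device, and multiplying a test function by a cut-off in $u$ comes from the theory of renormalized solutions, see~\cite{DMOP}. For maps whose full energy is controlled, harmonic approximation was proved directly in~\cite{DSV2} by Lipschitz truncation. The idea of comparing only the lengths of two gradients, as in~\eqref{lengths}, was suggested by~\cite{Ok}.

Section~\ref{sec:results} states the theorem and its consequences, and Section~\ref{sec:prelim} collects the background. The comparison argument occupies Section~\ref{sec:approx}. The potential estimate is derived from it in Section~\ref{sec:proof}.

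\section{Main result and its consequences}\label{sec:results}

\subsection{The statement of the problem}\mbox{}

\noindent\underline{\it Assumption {\bf (A)}}. The set $\Omega\subset\R^n$, $n\ge2$, is open, and $\mu$ is a bounded $\Rm$-valued Radon measure on $\Omega$, extended by zero. The coefficient $a:\Omega\to[c_a,\infty)$, $c_a>0$, has a modulus of continuity $\omega_a$. The $N$-function $G\in C^1([0,\infty))$ and its derivative $g$ satisfy
\begin{equation}\label{indices}
2-\frac1n<i_G:=\inf_{t>0}\frac{tg(t)}{G(t)}\le\sup_{t>0}\frac{tg(t)}{G(t)}=:s_G<\infty.
\end{equation}
We put $g^{-1}(s)=\min\{t\ge0:g(t)\ge s\}$ and
\[
A(\xi)=\frac{g(|\xi|)}{|\xi|}\,\xi,\qquad A(0)=0,\qquad \data=(n,m,i_G,s_G,c_a).
\]

\noindent\underline{\it Solutions obtained as a limit of approximation}. We call $u\in W^{1,1}_{\rm loc}(\Omega,\Rm)$ a SOLA to~\eqref{eq:main} if it is the $W^{1,1}_{\rm loc}$-limit of weak solutions $u_h\in W^{1,G}_{\rm loc}(\Omega,\Rm)$ to $-\dv(aA(Du_h))=\mu_h$, where the data $\mu_h$ are smooth, converge weakly to $\mu$ as measures, and satisfy
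\begin{equation}\label{meas-conv}
\limsup_{h\to\infty}|\mu_h|(B)\le|\mu|(\overline B)\quad\text{for all balls }B\Subset\Omega.
\end{equation}

This setting contains that of~\cite{CYZ}. There one also requires $i_G\ge2$, $G\in C^2((0,\infty))$, $g\in\Delta_2\cap\nabla_2$, and the stronger convergence $u_h\to u$ in $W^{1,g}_{\rm loc}$.

\subsection{Main result}
We identify $u$ with its precise representative.

\begin{theo}[Pointwise Wolff potential estimates]\label{theo:main}
Under Assumption {\bf (A)} there exist $C_\cW=C_\cW(\data)$ and $R_0=R_0(\data,\omega_a)>0$ with the following property. Let $u$ be a SOLA to~\eqref{eq:main}, let $B_r(x_0)\Subset\Omega$ with $r<R_0$, and let $\cW_G^\mu(x_0,r)<\infty$. Then $x_0$ is a Lebesgue point of $u$, and
\begin{align}
|u(x_0)-(u)_{B_r(x_0)}|&\le C_\cW\left(\cW^\mu_G(x_0,r)+\fint_{B_r(x_0)}|u-(u)_{B_r(x_0)}|\,dx\right),\label{osc-est}\\
|u(x_0)|&\le C_\cW\left(\cW^\mu_G(x_0,r)+\fint_{B_r(x_0)}|u|\,dx\right).\label{u-est}
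\end{align}
\end{theo}

\subsection{Local behaviour of very weak solutions}
The three regularity criteria of~\cite[Section~2.3]{CYZ} follow from the same argument.

\begin{coro}\label{coro:local}
Under Assumption {\bf (A)}, let $u$ be a SOLA to~\eqref{eq:main}.
\begin{enumerate}[(i)]
\item If $x_0\in\Omega$ and $\vr\, g^{-1}\big(\vr^{1-n}|\mu|(B_\vr(x_0))\big)\to0$ as $\vr\to0$, then $u$ has vanishing mean oscillation at $x_0$.
\item If $B\Subset\Omega$ is a ball and $\sup_{x\in B}\cW_G^\mu(x,\vr)\to0$ as $\vr\to0$, then $u$ is continuous in $B$.
\item If $|\mu|(B_\vr)\le M\vr^{n-1}g(\vr^{\vartheta-1})$ for some $M>0$, $\vartheta\in(0,1)$ and all sufficiently small balls $B_\vr\Subset\Omega$, then $u$ is locally H\"older continuous.
\end{enumerate}
\end{coro}

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
The letter $c$ stands for constants that depend only on $\data$, and $n'=n/(n-1)$. The Frobenius product of matrices is $\xi:\zeta$, and $(u)_B=\fint_Bu\,dx$ is the mean over $B$. The excess of $u$ is
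\[
E(x_0,\vr)=\fint_{B_\vr(x_0)}|u-(u)_{B_\vr(x_0)}|\,dx.
\]
We omit the center when it is clear. For $0<\vr\le R$ the triangle inequality gives
\begin{equation}\label{excess}
|(u)_{B_\vr}-(u)_{B_R}|\le (R/\vr)^nE(R),\qquad E(\vr)\le2(R/\vr)^nE(R).
\end{equation}

\subsection{Basic inequalities}
By~\eqref{indices}, for $t\ge0$ and $\lambda\ge1$,
\begin{equation}\label{growth}
G(t)\le tg(t)\le s_GG(t),\qquad \lambda^{i_G}G(t)\le G(\lambda t)\le\lambda^{s_G}G(t).
\end{equation}
Hence $g$ is doubling, and there is $L=L(i_G,s_G)\ge2$ such that
\begin{equation}\label{L}
g(Lt)\ge2g(t),\qquad g^{-1}(2t)\le Lg^{-1}(t).
\end{equation}
We use Young's inequality in the form
\begin{equation}\label{young}
g(t)\tau\le s_G\,\kappa\,\big(G(t)+G(\tau/\kappa)\big)\qquad\text{for }t,\tau\ge0,\ \kappa>0.
\end{equation}
It holds because the left-hand side is at most $\kappa\, t_*g(t_*)$ with $t_*=\max\{t,\tau/\kappa\}$.

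By the Cauchy--Schwarz inequality,
\[
\cM(\xi,\zeta):=(A(\xi)-A(\zeta)):(\xi-\zeta)\ge\big(g(|\xi|)-g(|\zeta|)\big)\big(|\xi|-|\zeta|\big)\ge0.
\]
If $|\xi|\ge L|\zeta|$, this and~\eqref{L} give $\cM(\xi,\zeta)\ge\frac14g(|\xi|)|\xi|$. If $G(1)=1$, then $g\ge1$ on $[1,\infty)$, and therefore
\begin{equation}\label{lengths}
|\xi|\le1+L|\zeta|+4\cM(\xi,\zeta)\qquad\text{for all }\xi,\zeta.
\end{equation}

\subsection{Properties of $A$-harmonic maps}\label{ssec:harm}
Let $B$ be a ball. Under~\eqref{indices} the space $W^{1,G}(B,\Rm)$ is reflexive, and the closure $W_0^{1,G}(B,\Rm)$ of the smooth compactly supported maps consists of its elements with zero trace. For background on these spaces see~\cite{HH}. A map $v\in W^{1,G}(B,\Rm)$ is \emph{$A$-harmonic} if
\[
\int_BA(Dv):D\vp\,dx=0\qquad\text{for all }\vp\in W^{1,G}_0(B,\Rm).
\]
Note that the coefficient $a$ does not appear here.

Given $w\in W^{1,G}(B,\Rm)$, the direct method provides a minimizer $v$ of $\int_BG(|Dv|)\,dx$ in $w+W_0^{1,G}(B,\Rm)$, and every minimizer is $A$-harmonic. \emph{If $|w|\le k$, we may take $|v|\le k$.} Indeed, the nearest point projection of $\Rm$ onto $\{|z|\le k\}$ is $1$-Lipschitz, so composing $v$ with it preserves the trace and does not increase the energy.

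The only regularity result we quote is the following.

\begin{fact}\label{fact}
Let $v$ be $A$-harmonic in $B$ and let $B_{4R}\Subset B$ be a ball. Then
\begin{equation}\label{interior}
\left(\fint_{B_R}|Dv|^{2n}\,dx\right)^{\frac1{2n}}\le c\,G^{-1}\left(\fint_{B_{4R}}G(|Dv|)\,dx\right).
\end{equation}
\end{fact}

Suppose that $G\in C^2((0,\infty))$ and that $tg'(t)/g(t)$ lies between two positive constants. Then~\eqref{interior} is a weak form of the classical Lipschitz estimate of Diening, Stroffolini and Verde~\cite[Lemma~5.8]{DSV1},
\[
\sup_{B_R}G(|Dv|)\le C\fint_{B_{2R}}G(|Dv|)\,dx,
\]
where $C$ depends on $n$, $m$ and those two constants. This is the estimate quoted in~\cite{CYZ} under the extra conditions on $g$ imposed there, so recovering their theorem takes no further input.

For every $N$-function with $1<i_G\le s_G<\infty$, inequality~\eqref{interior} holds with $c=c(n,m,i_G,s_G)$ by Ok's recent preprint~\cite[Theorem~1.2]{Ok}, where any finite exponent is allowed in place of $2n$. This reference serves only to remove the conditions on $g'$ from Assumption {\bf (A)} and from the constants.

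\section{Measure data $A$-harmonic approximation}\label{sec:approx}

In this section balls are centered at the origin. For $\delta\in(0,1]$ we consider $u\in W^{1,G}(B_1,\Rm)$ and a measurable coefficient $a$ such that
\begin{equation}\label{normal}
G(1)=1,\qquad 1\le a\le1+\delta\ \text{ in }B_1,\qquad \fint_{B_1}|u|\,dx\le1,
\end{equation}
and
\begin{equation}\label{almost}
\left|\int_{B_1}aA(Du):D\vp\,dx\right|\le\delta\|\vp\|_{L^\infty}\quad\text{for all bounded }\vp\in W_0^{1,G}(B_1,\Rm).
\end{equation}
The constants $c$ never depend on $\delta$.

\begin{theo}\label{theo:approx}
For every $\ve>0$ there is $\delta=\delta(\data,\ve)\in(0,1]$ such that, if \eqref{normal} and~\eqref{almost} hold, there exist $w\in W^{1,G}(B_{1/2},\Rm)$ and an $A$-harmonic map $v$ in $B_{1/2}$ with
\[
\int_{B_{1/2}}\big(|u-w|+\cM(Dw,Dv)\big)\,dx\le\ve\qquad\text{and}\qquad\int_{B_{1/2}}G(|Dv|)\,dx\le c.
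\]
\end{theo}

The proof rests on an energy bound that reaches up to the height $1/\delta$.

\begin{lem}\label{lem:energy}
There is $\beta=\beta(\data)>0$ such that \eqref{normal} and~\eqref{almost} imply
\[
\int_{B_{1/2}\cap\{|u|\le1/\delta\}}G(|Du|)\,dx+\int_{B_{1/2}}|u|^{1+\beta}\,dx\le c.
\]
\end{lem}

\begin{proof}
\textbf{Step 1. The test function.} Set
\[
\gamma=\frac12\min\Big\{\frac1{ns_G},\,i_G-2+\frac1n\Big\},\qquad q=\frac{s_G}\gamma,\qquad \psi(t)=\big(1+(\delta t)^\gamma\big)^{-1/\gamma}.
\]
Then $0<\psi\le1$, $t\psi\le1/\delta$ and $t\psi'=\psi^{1+\gamma}-\psi$. So $T(z)=\psi(|z|)z$ is a $C^1$ map of $\Rm$ with $|T|\le1/\delta$. Its differential is symmetric, with eigenvalue $\psi^{1+\gamma}$ in the direction of $z$ and eigenvalue $\psi\ge\psi^{1+\gamma}$ in the orthogonal directions. Since $A(Du)$ is a nonnegative multiple of $Du$, we get
\begin{equation}\label{sign}
A(Du):D(T(u))\ge\psi(|u|)^{1+\gamma}g(|Du|)|Du|\ge\psi(|u|)^{1+\gamma}G(|Du|).
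\end{equation}

Fix $\eta\in C_c^\infty(B_1)$ with $\one_{B_{1/2}}\le\eta\le1$ and $|D\eta|\le4$. Define
\[
\omega=\eta^q\psi(|u|)^{1+\gamma},\qquad f=\omega\,G(|u|),\qquad I=\int_{B_1}\omega\,G(|Du|)\,dx<\infty.
\]
Let $\Lambda=\eta^{-1}\psi(|u|)^{-\gamma}$ where $\eta>0$, and $\Lambda=1$ elsewhere. Then $\Lambda\ge1$ and $\omega\Lambda=\eta^{q-1}\psi(|u|)\le1$. We test~\eqref{almost} with $\vp=\eta^qT(u)$, for which $\delta\|\vp\|_{L^\infty}\le1$. By~\eqref{sign}, then~\eqref{young} with small $\kappa$, and~\eqref{growth},
\[
I\le1+c\int_{B_1}\omega\,g(|Du|)\,\Lambda|u|\,dx\le1+\frac12I+c\int_{B_1}\Lambda^{s_G}f\,dx.
\]

\textbf{Step 2. Sobolev inequality and absorption.} The function $F=\psi^{1+\gamma}G$ is $C^1$, and $|F'|\le3\psi^{1+\gamma}g$ because $|t\psi'|\le\psi$. As $f=\eta^qF(|u|)$, the chain rule and~\eqref{young} give
\[
|Df|\le3\omega\,g(|u|)|Du|+c\Lambda f\le c\,\omega\,G(|Du|)+c\Lambda f.
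\]
The right-hand side is integrable, since $\Lambda f\le G(|u|)$. Thus $f\in W_0^{1,1}(B_1)\subset L^{n'}(B_1)$. The Sobolev inequality and Step~1 yield
\begin{equation}\label{pre-absorb}
\|f\|_{L^{n'}}+I\le c+c\int_{B_1}\Lambda^{s_G}f\,dx.
\end{equation}

Put $U=1+|u|$. On $\{\eta>0\}$ we have $\Lambda\le2\eta^{-1}U^\gamma$. Also $f\le\eta^qU^{s_G}$, that is, $f^\gamma\le\eta^{s_G}U^{\gamma s_G}$. The powers of $\eta$ cancel, and
\[
\Lambda^{s_G}f\le2^{s_G}U^{2\gamma s_G}f^{1-\gamma}\le2^{s_G}U^{1/n}f^{1-\gamma}.
\]
By H\"older's inequality and~\eqref{normal},
\[
\int_{B_1}\Lambda^{s_G}f\,dx\le c\,\|U\|_{L^1}^{1/n}\|f^{1-\gamma}\|_{L^{n'}}\le c\,\|f\|_{L^{n'}}^{1-\gamma}.
\]
Since $\|f\|_{L^{n'}}$ is finite and $\gamma>0$, inequality~\eqref{pre-absorb} forces $\|f\|_{L^{n'}}+I\le c$.

\textbf{Step 3. Conclusion.} On $B_{1/2}\cap\{|u|\le1/\delta\}$ we have $\omega\ge2^{-1-1/\gamma}$, so $I$ controls the first integral in the claim. On $B_{1/2}\cap\{|u|\ge1\}$ we have $\psi(|u|)\ge2^{-1/\gamma}/|u|$, whence $|u|^{i_G-1-\gamma}\le cf$. This bounds the second integral with $1+\beta=(i_G-1-\gamma)n'$. Here $\beta>0$ because $\gamma<i_G-2+1/n$.
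\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:approx}]
Write $B=B_{1/2}$ and take $\delta=8^{-N}$, where the integer $N\ge1$ is fixed at the end.

\textbf{Step 1. Choice of the level.} The $N$ shells $B\cap\{2^j<|u|<2^{j+1}\}$, $N\le j<2N$, are disjoint and lie in $\{|u|\le1/\delta\}$. By Lemma~\ref{lem:energy} one of them, say $S=B\cap\{k<|u|<2k\}$, satisfies
\begin{equation}\label{shell}
\int_SG(|Du|)\,dx\le\frac cN,\qquad\text{where}\quad k\ge2^N\quad\text{and}\quad2k\delta\le2^{-N}.
\end{equation}

\textbf{Step 2. The maps $w$ and $v$.} In $B$ define
\[
\theta=\min\big\{1,(2-|u|/k)_+\big\},\qquad w=\theta u.
\]
Almost everywhere in $B$ we have
\[
|w|\le k,\qquad|D\theta|\le k^{-1}|Du|\one_S,\qquad|Dw|\le3|Du|\one_{\{|u|<2k\}}.
\]
So Lemma~\ref{lem:energy} gives $\int_BG(|Dw|)\,dx\le c$ and
\begin{equation}\label{u-w}
\int_B|u-w|\,dx\le\int_{B\cap\{|u|>k\}}|u|\,dx\le ck^{-\beta}\le c\,2^{-N\beta}.
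\end{equation}
Let $v\in w+W_0^{1,G}(B,\Rm)$ be a minimizer with $|v|\le k$, as in Section~\ref{ssec:harm}, and put $\vp=w-v$. By minimality and~\eqref{growth},
\begin{equation}\label{energies}
|\vp|\le2k,\qquad\int_B\big(G(|Dw|)+G(|Dv|)+G(|D\vp|)\big)\,dx\le c.
\end{equation}

\textbf{Step 3. Comparison.} Since $v$ is $A$-harmonic and $D(\theta\vp)=\theta D\vp+\vp\otimes D\theta$,
\begin{align*}
\int_B\cM(Dw,Dv)\,dx&=\int_BA(Dw):D\vp\,dx\\
&=\int_BaA(Du):D(\theta\vp)\,dx-\int_BaA(Du):(\vp\otimes D\theta)\,dx\\
&\quad+\int_B\big(A(Dw)-a\theta A(Du)\big):D\vp\,dx=:J_1-J_2+J_3.
\end{align*}
The map $\theta\vp$, extended by zero, is admissible in~\eqref{almost}. Using~\eqref{shell} and $|\vp||D\theta|\le2|Du|\one_S$, we obtain
\[
|J_1|\le2k\delta\le2^{-N},\qquad|J_2|\le4\int_Sg(|Du|)|Du|\,dx\le\frac cN.
\]
Almost everywhere in $B\setminus S$ we have $\theta\in\{0,1\}$ and $Dw=\theta Du$, hence $\theta A(Du)=A(Dw)$. Together with $|a-1|\le\delta$ and $|Dw|\le3|Du|$, this gives
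\[
|A(Dw)-a\theta A(Du)|\le\delta\,g(|Dw|)+c\,g(|Du|)\one_S\qquad\text{a.e. in }B.
\]
Multiply by $|D\vp|$ and apply~\eqref{young}, with parameter $1$ in the first term and with $\kappa=N^{1/i_G}\ge1$ in the second. By~\eqref{growth}, \eqref{shell} and~\eqref{energies},
\[
|J_3|\le c\delta+c\kappa\int_SG(|Du|)\,dx+c\kappa^{1-i_G}\int_BG(|D\vp|)\,dx\le c\,8^{-N}+cN^{\frac1{i_G}-1}.
\]
The bounds on $J_1,J_2,J_3$ and the one in~\eqref{u-w} all tend to zero as $N\to\infty$. It remains to fix $N=N(\data,\ve)$ so large that their sum is at most $\ve$.
\end{proof}

\section{Proof of Wolff potential estimates}\label{sec:proof}

\subsection{Estimates on concentric balls}

\begin{prop}\label{prop:decay}
Under Assumption {\bf (A)} there exist $\sigma=\sigma(\data)\in(0,1/16]$ and $R_0=R_0(\data,\omega_a)>0$ such that every SOLA to~\eqref{eq:main} satisfies
\begin{equation}\label{decay}
E(x_0,\sigma\vr)\le\frac12E(x_0,\vr)+c\int_\vr^{2\vr}g^{-1}\left(\frac{|\mu|(B_t(x_0))}{t^{n-1}}\right)dt
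\end{equation}
whenever $B_\vr(x_0)\Subset\Omega$ and $\vr<R_0$.
\end{prop}

\begin{proof}
\textbf{Step 1. The normalized problem.} Let $u,w,v$ be as in Theorem~\ref{theo:approx}, and let $\sigma\le1/16$. Fact~\ref{fact} with $R=1/16$ and H\"older's inequality give $\fint_{B_\sigma}|Dv|\,dx\le c\sigma^{-1/2}$. By Poincar\'e's inequality for $w$ and by~\eqref{lengths},
\begin{align*}
\fint_{B_\sigma}|u-(u)_{B_\sigma}|\,dx&\le2\fint_{B_\sigma}|u-w|\,dx+c\sigma\fint_{B_\sigma}\big(1+|Dv|+\cM(Dw,Dv)\big)\,dx\\
&\le c\,\sigma^{1/2}+c\,\sigma^{-n}\ve.
\end{align*}
We fix first $\sigma$ and then $\ve$ so that the last line is at most $1/2$. This determines $\delta=\delta(\data)$. We choose $R_0$ with $\omega_a(2R_0)\le c_a\delta$.

\textbf{Step 2. Scaling.} Let now $u\in W^{1,G}_{\rm loc}(\Omega,\Rm)$ be a weak solution to~\eqref{eq:main} with smooth $\mu$, and write $B_\vr=B_\vr(x_0)$. Set $a_0=\inf_{B_\vr}a$ and
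\[
\lambda=\frac{E(\vr)}{\vr}+g^{-1}\left(\frac{s_G}{c_a\delta}\,\frac{|\mu|(B_\vr)}{\vr^{n-1}}\right).
\]
If $\lambda=0$, then $u$ is constant in $B_\vr$ and~\eqref{decay-weak} below is trivial. Otherwise define, for $y\in B_1$,
\[
\bar u(y)=\frac{u(x_0+\vr y)-(u)_{B_\vr}}{\lambda\vr},\qquad\bar a(y)=\frac{a(x_0+\vr y)}{a_0},\qquad\bar G(t)=\frac{G(\lambda t)}{G(\lambda)}.
\]
These satisfy~\eqref{normal}. The function $\bar G$ has the same indices as $G$, and its vector field is $\bar A(\xi)=\lambda A(\lambda\xi)/G(\lambda)$. For bounded $\vp\in W_0^{1,\bar G}(B_1,\Rm)$, testing the system with $\vp((x-x_0)/\vr)$ gives
\[
\left|\int_{B_1}\bar a\bar A(D\bar u):D\vp\,dy\right|\le\frac{\lambda}{a_0G(\lambda)}\frac{|\mu|(B_\vr)}{\vr^{n-1}}\|\vp\|_{L^\infty}\le\frac{s_G}{c_ag(\lambda)}\frac{|\mu|(B_\vr)}{\vr^{n-1}}\|\vp\|_{L^\infty}.
\]
By the choice of $\lambda$ this is at most $\delta\|\vp\|_{L^\infty}$, so~\eqref{almost} holds too. Step~1 applied to $\bar u$ and~\eqref{L} yield
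\begin{equation}\label{decay-weak}
E(\sigma\vr)\le\frac{\lambda\vr}2\le\frac12E(\vr)+c\,\vr\,g^{-1}\left(\frac{|\mu|(B_\vr)}{\vr^{n-1}}\right).
\end{equation}

\textbf{Step 3. Passage to SOLA.} Apply~\eqref{decay-weak} to $u_h,\mu_h$ and let $h\to\infty$. The excesses converge, since $u_h\to u$ in $L^1(B_\vr)$. By~\eqref{meas-conv}, \eqref{L} and $g^{-1}(0+)=0$, the upper limit of the last term is at most $c\vr\,g^{-1}(\vr^{1-n}|\mu|(\overline{B_\vr}))$. For $\vr<t<2\vr$ we have
\[
\vr^{1-n}|\mu|(\overline{B_\vr})\le2^{n-1}t^{1-n}|\mu|(B_t),
\]
so~\eqref{decay} follows from~\eqref{L}.
\end{proof}

\subsection{Proofs of Theorem~\ref{theo:main} and Corollary~\ref{coro:local}}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Let $r_j=\sigma^jr/2$ and $E_j=E(x_0,r_j)$ for $j\ge0$. The intervals $(r_j,2r_j)$ are disjoint subsets of $(0,r)$. Summing~\eqref{decay} with $\vr=r_j$ therefore gives, for every $\ell$,
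\[
\sum_{j=0}^{\ell+1}E_j\le E_0+\frac12\sum_{j=0}^{\ell}E_j+c\,\cW^\mu_G(x_0,r).
\]
We absorb the sum on the right, let $\ell\to\infty$, and use~\eqref{excess} to get
\[
\sum_{j=0}^\infty\big|(u)_{B_{r_{j+1}}}-(u)_{B_{r_j}}\big|\le\sigma^{-n}\sum_{j=0}^\infty E_j\le c\,E(x_0,r)+c\,\cW_G^\mu(x_0,r)<\infty.
\]
Thus $E_j\to0$, and the means $(u)_{B_{r_j}}$ converge to some $z\in\Rm$. For $r_{j+1}<\vr\le r_j$,
\[
\fint_{B_\vr}|u-z|\,dx\le\sigma^{-n}E_j+|(u)_{B_{r_j}}-z|,
\]
which tends to zero as $j\to\infty$. So $x_0$ is a Lebesgue point and $u(x_0)=z$. The bound on the telescoping series and $|(u)_{B_{r/2}}-(u)_{B_r}|\le2^nE(x_0,r)$ give~\eqref{osc-est}. Since $E(x_0,r)\le2\fint_{B_r}|u|\,dx$, estimate~\eqref{u-est} follows after enlarging $C_\cW$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro:local}]
Let $K=\{x_0\}$ in case (i), $K=B$ in case (ii), and let $K\Subset\Omega$ be any ball in case (iii). Fix a small $r>0$, let $r_j=\sigma^jr/2$, and put $e_j=\sup_{x\in K}E(x,r_j)<\infty$. In each case~\eqref{decay} gives $e_{j+1}\le\frac12e_j+b_j$ with $b_j\to0$. Hence $e_j\to0$, and (i) follows from~\eqref{excess}.

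In case (ii), estimate~\eqref{osc-est} with radius $r_j$ shows that the continuous maps $x\mapsto(u)_{B_{r_j}(x)}$ converge to $u$ uniformly in $B$.

In case (iii) we may take $b_j=Cr_j^\vartheta$ by~\eqref{L}, so $e_j$ decays geometrically. By~\eqref{excess} there are $C',\alpha>0$ with $E(x,\vr)\le C'\vr^\alpha$ for all $x\in K$ and $\vr\le r/2$. Campanato's characterization of H\"older continuity~\cite[Theorem~2.9]{Giusti} completes the proof.
\end{proof}

\end{document}
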